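\documentclass[aps,pre,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\B}{{\cal B}}
\newcommand{\A}{{\cal A}}
\newcommand{\D}{{\cal D}}
\newcommand{\M}{{\cal M}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Correlations of chaotic eigenfunctions: energy windows beyond the Ehrenfest scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an asymptotic expression for the energy-smoothed autocorrelation function at a single point of a chaotic billiard. The billiards covered are ergodic with a positive Lyapunov exponent, and include the Sinai billiard, the stadium and the cardioid. The windows have width $\Delta k=k^{-\sigma}$, for which a sum over classical trajectories would have to be continued far beyond the Ehrenfest time. The function is the sum of Berry's Bessel term, a direction-dependent term, and an error which vanishes in the mean over windows and positions. The mean weight of the direction-dependent term is asymptotically at most $8\sigma$, whatever the billiard. In particular, in almost all windows of width $k^{-o(1)}$, Berry's law holds at most points, in all directions at once and without position averaging.
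\end{abstract}

\maketitle

\section{Introduction}

How eigenstates reflect the chaos of the classical motion is one of the oldest questions of quantum chaos. The simplest local quantity to examine is the two-point correlation function. Berry \cite{Berry} conjectured that in a chaotic billiard it is proportional to $J_0(kd)$, with $k$ the wave number and $d$ the separation. This form is isotropic, whereas computed eigenstates show a clear direction dependence \cite{AS,LiRobnik}. The deviations have been studied in the Gaussian model \cite{SS} and related to the rate of quantum ergodicity \cite{BS}.

Li and Rouben \cite{LiRouben}, following Bogomolny \cite{Bog}, smoothed the correlation function over an energy window $\Delta E$. They expressed it as the Bessel term plus two sums over classical trajectories of duration up to $\hbar/\Delta E$, one of which carries the direction dependence (see also \cite{HS,TL}). Their formula has no error bound, and the number of trajectories grows exponentially with the duration. It therefore does not tell us whether the corrections stay small once $\hbar/\Delta E$ exceeds the Ehrenfest time, which is of order $\log k$.

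The rigorous theory stops at the same place. Let $\Delta k$ be the width of the window in wave number. The pointwise Bessel law is known for sufficiently slowly shrinking windows at points with few returning trajectories \cite{SV,CH}, and for $\Delta k\gg1/\log k$ on closed manifolds without conjugate points \cite{Berard,Keeler,CG}. Quantum ergodicity \cite{GL,ZZ} applies to single states, but only after a position average over a fixed region. In negative curvature this region may shrink logarithmically \cite{Han,HR}. None of these results gives the value at a point in a narrower window.

Our billiard is a bounded connected plane domain $\B$ of area $\A$. Its wall consists of finitely many arcs of finite length, meeting only at their end points, the vertices. Each arc is $C^\infty$ away from its end points. It is either straight or has nowhere vanishing curvature with a finite integral. We assume that there are $c,a>0$ with the following property: if a wall point is at distance $t$ from the nearest vertex, then within distance $ct^a$ of it $\B$ is the region on one side of a graph of $C^3$ norm at most $t^{-a}/c$. Corners, jumps of curvature and cusps of finite order are thus allowed.

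A chord is labelled by $z=(s,p)\in\M$, where $s$ is the arc length at its starting point and $p$ is the tangential component of its unit direction $v(z)$. Its length is $\tau(z)$ and its points are $x_t(z)$, $0\le t\le\tau$. The billiard map $T$ preserves the probability measure $\mu\propto ds\,dp$, and the mean chord length is $\bar\tau=\pi\A/|\partial\B|$. We call the billiard \emph{chaotic} if $T$ is ergodic and its Lyapunov exponent $\lambda$ is positive and equal to its entropy. The equality is Pesin's formula, established for billiards in \cite{KS} (see also \cite{CM}). Examples are the Sinai billiard \cite{Sinai}, the stadium \cite{Bun} and the cardioid \cite{Woj,Szasz,Mark}.

Let $\psi_n$ be real orthonormal Dirichlet eigenfunctions, $(\nabla^2+k_n^2)\psi_n=0$, extended by zero outside $\B$. For each large $K$ we divide the states with $K\le k_n<2K$ into groups $G$, subject to two conditions:
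\begin{equation}
|k_n-k_m|\le1\ \ (n,m\in G),\qquad \text{number of groups}\le K^{1+\sigma+o(1)} .
\label{groups}
\end{equation}
Here $0\le\sigma<1/8$. The main example is the division into windows of width $\Delta k=K^{-\sigma}$, that is, $\Delta E\propto\hbar^{1+\sigma}$. If $G$ has $N_G$ states and lowest wave number $k_G$, we put $u=k_Gd$ for a separation vector $d$ and define
\begin{equation}
\Gamma_G(r,u)=\frac1{N_G}\sum_{n\in G}\psi_n(r+d/2)\,\psi_n(r-d/2),\qquad
C_G(r,d)=\frac{\Gamma_G(r,u)}{\Gamma_G(r,0)} .
\label{def}
\end{equation}
The ratio $C_G$ is the autocorrelation function of \cite{LiRouben}. Averages over groups give each state the same weight: $\langle X\rangle=\sum_GN_GX_G/\sum_GN_G$.

Our aim is to bound the whole correction to Berry's law without summing over trajectories. We shall find that $\Gamma_G$ is asymptotically a mixture of $J_0(|u|)/\A$, with weight $1-\alpha_G$, and a direction-dependent term, with weight $\alpha_G$, where $\langle\alpha_G\rangle\le8\sigma+o(1)$. The precise statement is the theorem at the end of section V. The case $\sigma=0$ gives Berry's law for all widths $K^{-o(1)}$, for instance $e^{-\sqrt{\log K}}$ or $K^{-1/\log\log K}$.

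Several ideas are borrowed. Ledrappier and Lindenstrauss \cite{LL} showed that a flow-invariant measure of large dimension has an absolutely continuous position density. Counting itineraries of logarithmic length was brought to eigenfunctions by Anantharaman \cite{Anan}, and our covering argument is of the type used by Ornstein and Weiss \cite{OW}. The link between interior and boundary Husimi functions was derived in \cite{BFS}, and the invariance of boundary limits in \cite{GL,HZ}. We need both with explicit errors and derive them below.

In section II we represent each state by an almost invariant measure on chords. Section III shows what the energy average implies for this measure. Section IV uses the classical instability to limit its concentration, and in section V the sum over directions gives the final expression. Section VI contains the conclusions.

\section{Semiclassical representation by a measure on chords}

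Put $h=1/K$, $\varrho_n=hk_n\in[1,2)$ and $\kappa=\sqrt{1-p^2}$. We write $X\lesssim Y$ if $X\le(\log K)^CY$ for large $K$, with $C$ independent of $K$ and of the state. A quantity is \emph{negligible} if it decays faster than every power of $K$. The integral of $f$ against a measure $\nu$ is written $\nu(f)$.

We first set aside the singular chords. Describe oriented lines by an angle $\vartheta$ and a signed distance $y$ from the origin. The lines which contain a vertex or are tangent to the wall form finitely many curves of finite length in the $(\vartheta,y)$ cylinder. Let $\delta(z)$ be the distance from this set to the nearer of the two lines carrying the chords $z$ and $T^{-1}z$. A line carries a bounded number of chords and $ds\,dp=d\vartheta\,dy$, so
\begin{equation}
\mu\{\delta<t\}\le Ct .
\label{sing}
\end{equation}

If $\delta(z)\ge t$, the strip of half-width $t$ around the line contains no vertex and no parallel tangent. The wall therefore crosses it as a union of graphs. In the inner half of the strip the crossing angles are at least $ct$, as one sees by following the wall in the direction of decreasing angle. Together with our assumption on the vertices, this gives an exponent $a'$ such that, on the disc of radius $ct^{a'}$ around $z$,
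\begin{equation}
\delta\ge t/2,\qquad {\rm Lip}\,\delta+\|(T,T^{-1},v,\tau,1/\tau,1/\kappa)\|_{C^2}\le Ct^{-a'} .
\label{reg}
\end{equation}
We call $R=\{\delta\ge(\log K)^{-3}\}$ the regular set. The midpoint of a regular chord is at distance $\gtrsim1$ from the wall.

The freely evolving coherent state is
\begin{equation}
g^t_{x,\xi}(r)=\frac{(\pi h)^{-1/2}}{1+it}\exp\left[\frac ih\Big(\xi\cdot(r-x)-\frac{t|\xi|^2}2\Big)-\frac{|r-x-t\xi|^2}{2h(1+it)}\right],
\end{equation}
and $H_n(x,\xi)=(2\pi h)^{-2}|\int\psi_ng^0_{x,\xi}|^2$ is the Husimi function. For $0<\theta<1$ define a measure on $\M$ by
\begin{equation}
d\nu_n^\theta=\left[\int_{|\varrho-\varrho_n|\le\sqrt h\log K}H_n\big(x_{\theta\tau}(z),\varrho v(z)\big)\,\varrho\,d\varrho\right]ds\,dp .
\label{nu}
\end{equation}
Let $\nu_n$ be the restriction of $\nu_n^{1/2}$ to $R$.

We now express these measures through the normal derivative $w_n=h\,\partial\psi_n/\partial{\bf n}$. We keep $w_n$ only at distances greater than $\frac12(\log K)^{-3}$ from the vertices. There is a vector field with gradient $\lesssim1$ which vanishes near the vertices, and whose normal component is nonnegative everywhere and at least one on this part of the wall. Rellich's identity with this field gives $\|w_n\|_{L^2}\lesssim1$.

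Take $z\in R$, a point $x$ of the chord at distance $\gtrsim1$ from the wall, and $\xi=\varrho v(z)$ with $\varrho=\varrho_n+\sqrt h\,\eta$ and $|\eta|\le\log K$. The packet is negligible beyond a distance $\sqrt h\log K$ from its centre and may be cut off there. Up to negligible terms, Green's identity gives
\begin{equation}
\frac d{dt}\left[e^{it\varrho_n^2/2h}\int_\B\psi_ng^t\right]=-\frac i2\,e^{it\varrho_n^2/2h}\oint w_ng^t\,ds .
\label{green}
\end{equation}
We integrate backwards in time until the packet has just left $\B$ through the starting point $q(s)$ of the chord. Let $t_*$ be the time at which its centre is at $q(s)$. Only times with $|t-t_*|\lesssim\sqrt h$ and wall points in an interval $I_z=\{|s'-s|\lesssim\sqrt h\}$ contribute.

Let $y_\parallel,y_\perp$ be the components of $q(s')-q(s)$ along and across $v$, and put $t'=\varrho(t-t_*)-y_\parallel$ and $\zeta=1+it_*\varrho/\varrho_n$. Apart from a constant phase and an error $\lesssim\sqrt h$, the exponent of $e^{it\varrho_n^2/2h}g^t$ is
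$$
\frac{i\varrho_ny_\parallel}h-\frac{i\eta t'}{\sqrt h}-\frac{t'^2+y_\perp^2}{2h\zeta} .
$$
The integral over $t'$ contributes $\sqrt{2\pi h\zeta}\,e^{-\zeta\eta^2/2}$. Expanding $q(s')$ to second order costs another error $\lesssim\sqrt h$. It leaves a multiple of the normalized Gaussian
$$
\gamma_{z,\beta}(s')=\Big(\frac{{\rm Re}\,\beta}{\pi h}\Big)^{1/4}\exp\left[\frac{i\varrho_np(s'-s)}h-\frac{\beta(s'-s)^2}{2h}\right],\qquad
\beta=\frac{\kappa^2}\zeta-i\varrho_n\,v\cdot q''(s).
$$
Here ${\rm Re}\,\beta=\kappa^2/|\zeta|^2\gtrsim1$, while $\beta$ and its local Lipschitz constant in $z$ at fixed $\theta$ are $\lesssim1$. Collecting the factors, we have
\begin{equation}
\Big|\int\psi_ng^0_{x,\xi}\Big|=\frac{(\pi h)^{1/4}e^{-\eta^2/2}}{\varrho_n\sqrt{2\kappa}}\,\Big|\int w_n\gamma_{z,\beta}\Big|+{\rm error},\qquad
|{\rm error}|\lesssim h^{3/4}\|w_n\|_{L^2(I_z)} .
\label{amp}
\end{equation}

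Insert this in (\ref{nu}) and integrate against a function $f$. The square of the main term gives, to a relative accuracy $\lesssim\sqrt h$,
$$
Q_n^\beta(f)=\frac1{8\pi h\varrho_n}\int\frac f\kappa\,\Big|\int w_n\gamma_{z,\beta(z)}\Big|^2ds\,dp .
$$
Since $\int\|w_n\|^2_{L^2(I_z)}ds\,dp\lesssim\sqrt h$, the square of the error contributes $\lesssim\sqrt h\,\|f\|_\infty$. We show next that $Q_n^\beta(|f|)\lesssim\|f\|_\infty$. The cross term is then $\lesssim h^{1/4}\|f\|_\infty$ by the Cauchy--Schwarz inequality.

In the variables $X=(s,\varrho_np)$, the number $Q_n^\beta(f)$ is the expectation in $w_n$ of the operator with Weyl symbol
$$
\frac1{4\varrho_n^2}\int\frac f\kappa(X')\,e^{-b_{\beta(X')}(X-X')/h}\,\frac{dX'}{\pi h},
$$
where $b_\beta$ is a positive quadratic form of determinant one and norm $\lesssim1$. Each fixed derivative of the symbol with respect to $X/\sqrt h$ is $\lesssim\|f\|_\infty$. The Calder\'on--Vaillancourt theorem \cite{Zworski} gives the bound just used.

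Now freeze $f/\kappa$ and $\beta$ at the point of the support of $f$ nearest to $X$. This changes each scaled derivative by $\lesssim\sqrt h(\|f\|_\infty+{\rm Lip}f)$, and the frozen integrals do not depend on $\beta$. The same theorem therefore lets us replace $Q_n^\beta$ by $Q_n^1$ with an error of this size.

Integrating (\ref{green}) forwards in time gives the same formulae at the other end of the chord, that is, at the point $Tz$. Since $T$ preserves $ds\,dp$, we finally obtain
\begin{equation}
|\nu_n^\theta(f)-Q_n^1(f)|+|\nu_n^\theta(f)-Q_n^1(f\circ T^{-1})|\lesssim h^{1/4}\|f\|_\infty+h^{1/2}\,{\rm Lip}f .
\label{transport}
\end{equation}
This holds for all Lipschitz $f$ supported in $R$ such that $x_{\theta\tau}(z)$ is at distance $\gtrsim1$ from the wall on the support. Up to the right-hand side, $\nu_n^\theta(f)$ thus equals $\nu_n(f)$. It also equals $\nu_n(f\circ T^{-1})$ if $f\circ T^{-1}$ is supported in $R$.

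\section{The effect of energy averaging}

A subscript $G$ on $H$ or $\nu$ denotes the mean over $n\in G$. Bessel's inequality gives $\sum_nH_n\le(2\pi h)^{-2}$, and Weyl's law gives $\sum_GN_G\sim3\A K^2/4\pi$. Hence, uniformly in $\theta$,
\begin{equation}
\langle\nu_G^\theta\rangle\le C\mu .
\label{mean}
\end{equation}
A set of small classical measure therefore has small mean quantum weight, provided that it does not depend on $G$.

There is also a bound for each group separately. Let $x$ be the midpoint of a regular chord. The right-hand side of (\ref{green}) is negligible for $0\le t\le t_0$, with $t_0$ a suitable negative power of $\log K$. Put $\varrho_G=hk_G$ and $F=t_0^{-1}\int_0^{t_0}e^{it\varrho_G^2/2h}g^t\,dt$. For $n\in G$ we have $|\varrho_n^2-\varrho_G^2|\le4h$, so $|\int\psi_nF|\ge\frac12|\int\psi_ng^0|$ up to a negligible term. Two packets overlap only if their times differ by $\lesssim\sqrt h$, so $\|F\|^2\lesssim\sqrt h$. Bessel's inequality and (\ref{nu}) now give $N_G\nu_G\lesssim K\mu$.

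Fix a small $\ep>0$. By (\ref{groups}), the groups with $N_G<K^{1-\sigma-\ep}$ contain a vanishing fraction of the states. We omit them from the numerator of $\langle\cdot\rangle$, which preserves (\ref{mean}), and restore them in section V. All the other groups satisfy
\begin{equation}
\nu_G\le K^{\sigma+2\ep}\mu .
\label{density}
\end{equation}

The energy average also removes the finest spatial structure. Fix $u$, a compact set $\D\subset\B$, and $\chi\in C_c^\infty(\B)$ equal to one near $\D$. Let $\tilde\Gamma$ be (\ref{def}) with $\chi\psi_n$ in place of $\psi_n$, and write $k=k_G$. Every $\psi$ in the span of the group obeys $\|(\nabla^2+k^2)\chi\psi\|\le Ck\|\psi\|$. With $\omega(\xi)=1+||\xi|^2-k^2|/k$, the kernel
$$
\omega(\xi)\,\omega(\xi')\sum_{n\in G}\widehat{\chi\psi_n}(\xi)\,\overline{\widehat{\chi\psi_n}(\xi')}
$$
therefore defines an operator of bounded norm and of rank at most $N_G$. Its squared $L^2$ norm is at most $CN_G$.

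The Fourier transform of $N_G\tilde\Gamma(\cdot,u)$ at $\Xi$ is an integral of the unweighted kernel over $\xi-\xi'=\Xi$, with a phase factor. In polar coordinates, the bound $\sup_c\int_0^{2\pi}(1+|c+B\cos\vartheta|)^{-2}d\vartheta\le CB^{-1/2}$ gives
$$
\int\frac{d\xi}{\omega(\xi)^2\,\omega(\xi+\Xi)^2}\le C\int_0^\infty\Big(\frac k{\rho|\Xi|}\Big)^{1/2}\frac{\rho\,d\rho}{(1+|\rho-k|)^2}\le\frac{Ck}{|\Xi|^{1/2}} .
$$
By the Cauchy--Schwarz inequality, $\int|\Xi|^{1/2}|\widehat{\tilde\Gamma}|^2d\Xi\le CK/N_G$. Let $P$ be convolution with a smooth nonnegative radial bump of unit integral, scaled to radius $K^{-2/5}$. We conclude that
\begin{equation}
\|\Gamma_G-P\Gamma_G\|^2_{L^2(\D)}\le CK^{4/5}/N_G\le CK^{\sigma+\ep-1/5}\to0 .
\label{fine}
\end{equation}

We can now write $\Gamma_G$ as a sum over chords. For a measure $\nu$ on $\M$, define a measure $\Phi_u[\nu]$ on $\B$, and the average of $\nu$ over a fixed number $M$ of bounces, by
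$$
\int V\,d\Phi_u[\nu]=\int e^{iu\cdot v(z)}\int_0^{\tau(z)}V(x_t(z))\,dt\,d\nu(z),\qquad
A_M\nu=\frac1M\sum_{j=0}^{M-1}T^j_*\nu .
$$
Since $dx\,d\vartheta=dt\,ds\,dp$, the classical measure gives Berry's term,
\begin{equation}
\Phi_u[\mu/\bar\tau]=J_0(|u|)/\A .
\label{berry}
\end{equation}

Let $|V|\le1$ be supported in $\D$. Then $PV$ has Lipschitz constant $O(K^{2/5})$, which is $o(h^{-1/2})$. Fourier inversion gives the exact identity
$$
\int H_G(x,\xi)\,e^{i\xi\cdot d/h}d\xi=e^{-|d|^2/4h}\int\Gamma_G(r,u)\,e^{-|r-x|^2/h}\frac{dr}{\pi h} .
$$
Moreover $\|(h^2\nabla^2+\varrho_n^2)\chi\psi_n\|\le Ch$, so the Husimi mass near $\D$ outside the shell used in (\ref{nu}) is $O(h)$. With (\ref{fine}), it follows that
$$
\int V\Gamma_G\,dr=\int_0^1\nu_G^\theta\big(\tau\,e^{iu\cdot v}\,(PV)(x_{\theta\tau})\big)\,d\theta+o(1).
$$
Insert a cutoff between zero and one, supported where $T^{-j}z\in R$ for $0\le j\le M$. By (\ref{sing}) and (\ref{reg}), it can be chosen with Lipschitz constant $\lesssim1$ and equal to one outside a set of measure $o(1)$. By (\ref{mean}), inserting or removing it costs $o(1)$ in the mean. While it is present, (\ref{transport}) lets us replace $\nu_G^\theta$ by $\nu_G$ and then by $T_*^j\nu_G$. All errors are uniform in $V$, and so
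\begin{equation}
\big\langle\|\Gamma_G(\cdot,u)-P\Phi_u[A_M\nu_G]\|_{L^1(\D)}\big\rangle\to0 .
\label{rep}
\end{equation}

The behaviour of $\nu_G$ on fixed scales follows by the usual argument for quantum ergodicity. For a fixed Lipschitz $f$, put $f_M=M^{-1}\sum_{j<M}f\circ T^j$. The same cutoff gives $\langle|\nu_G(f)-\nu_G(f_M)|\rangle\to0$. By (\ref{mean}) and the ergodic theorem, $\langle\nu_G(|f_M-\mu(f)|)\rangle$ is small for large $M$. Thus $\nu_G(f)-\nu_G(\M)\mu(f)$ tends to zero in absolute mean, and (\ref{mean}) extends this to all $f\in L^1(\mu)$.

To find the total mass, take $V\in C_c^\infty(\B)$ with $0\le V\le1$. By (\ref{rep}), $\int V\Gamma_G(r,0)\,dr$ equals $\bar\tau\nu_G(\M)\int V/\A$ up to $o(1)$ in absolute mean. The former quantity is at most one, and its mean tends to $\int V/\A$ by the local Weyl law. Letting $V$ increase to one shows that $\langle|\bar\tau\nu_G(\M)-1|\rangle\to0$. Therefore
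\begin{equation}
\big\langle|\nu_G(f)-\mu(f)/\bar\tau|\big\rangle\to0,\qquad f\in L^1(\mu).
\label{qe}
\end{equation}
From now on we also omit the groups with $\nu_G(\M)>2/\bar\tau$, whose weight tends to zero.

\section{The effect of classical instability}

Equation (\ref{qe}) still allows $\nu_G$ to concentrate on thin bundles of chords which depend on $G$. We now bound the weight of such bundles on all scales at once. In this section the constants in $O(\ep)$ depend only on the billiard.

Choose a rectangular grid partition ${\cal P}$ of $\M$ whose entropy under $T$ exceeds $\lambda-\ep$. The itinerary of $z$ is the sequence of cells containing $T^jz$. A word is a finite sequence of cells, and its cylinder is the set of points which follow it. Put $\ep'=\ep/(1+\log|{\cal P}|)$. By the Shannon--McMillan--Breiman theorem there are $b>1/\ep$ and a list ${\cal W}$ of at most $e^{(\lambda+\ep)b}$ words of length $b$ whose cylinders have total measure greater than $1-\ep'$.

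Put $\lambda_+=\lambda+\ep$. We call $z$ \emph{$l$-stable} if the following holds on the disc of radius $e^{-\lambda_+l}$ around it: for each $|j|\le l$ the map $T^j$ is smooth, has $\|DT^j\|\le e^{\lambda_+l}$, and takes the disc into a single cell and into $\{\delta\ge l^{-2}/2\}$.

Almost every $z$ is $l$-stable for all large $l$. Indeed, by (\ref{sing}) and the Borel--Cantelli lemma, the points $T^jz$ with $|j|\le l$ eventually have $\delta\ge l^{-2}$ and lie at distance at least $l^{-2}$ from the grid lines. There are Lyapunov norms in which $\|DT^{\pm1}\|\le e^{\lambda+\ep/4}$ and whose ratio to the Euclidean norm is subexponential along the orbit \cite{KS}. By (\ref{reg}), the bound $e^{\lambda+\ep/2}$ then holds in these norms within distance $e^{-\ep l/4}$ of each $T^jz$. Induction on $|j|$ keeps the images of the disc inside these neighbourhoods, which proves the claim.

We may thus fix $l_0$, as large as we wish in terms of $\ep$, ${\cal P}$ and $b$, and a compact set $S$ with $\mu(S)>1-\ep$ whose points are $l$-stable for all $l\ge l_0$. Define
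\begin{equation}
L=\left\lfloor\frac{(1/4-\ep)\log K}{\lambda_+}\right\rfloor,\qquad \lambda_*=\frac{(1+\ep)\lambda_+}2 .
\label{L}
\end{equation}
A word of length $2l+1$, with $l_0\le l\le L$, is \emph{heavy} if its cylinder for the times $|j|\le l$ has $\nu_G$ measure greater than $e^{-\lambda_*(2l+1)}$. For large $l_0$ there are at most $e^{(\lambda_*+\ep)(2l+1)}$ heavy words of this length. Let $Z_G$ be the union of all heavy cylinders, and split
$$
\nu_G=\nu_G'+\nu_G'',\qquad \nu_G'=\nu_G|_{S\setminus Z_G} .
$$

The first part is well spread. For every disc $D_\ell$ of radius $\ell$,
\begin{equation}
\nu_G'(D_\ell)\le C_0\,\ell^{1+\ep},
\label{frost}
\end{equation}
with $C_0$ independent of $K$ and $G$. It suffices to check this for small discs centred in $S\setminus Z_G$. If $e^{-\lambda_+(l+1)}<\ell\le e^{-\lambda_+l}$ with $l_0\le l\le L$, the disc lies in one cylinder of length $2l+1$, and that cylinder is not heavy. For smaller $\ell$, the bound follows from (\ref{density}), because $\sigma<1/8$ and $\ep$ is small.

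To bound the second part, consider itineraries for the times $|j|\le2L$, of length $L'=4L+1$. We call $z$ \emph{typical} if the cylinder of this itinerary has $\mu$ measure at most $e^{-(\lambda-2\ep)L'}$, and at most $2\ep'L'$ of its subwords of length $b$ are missing from ${\cal W}$. By the Shannon--McMillan--Breiman and ergodic theorems, the atypical set has measure $o(1)$. It does not depend on $G$, so its mean $\nu_G$ measure is $o(1)$ too.

Let us count the typical itineraries which contain disjoint heavy words of total length $Y$. Cut the itinerary into consecutive tiles of length $b$. For one of the $b$ possible offsets, the tiles missing from ${\cal W}$ cover at most $2\ep'L'$ positions. There are at most $L'/2l_0$ disjoint heavy words, so for $l_0\ge b/\ep'$ the tiles straddling their ends cover at most $\ep'L'$ positions. The itinerary is determined by the following data:
\begin{itemize}
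\item[(a)] the offset, the ends of the heavy words and the set of tiles belonging to ${\cal W}$, with $e^{O(\ep)L}$ choices when $l_0$ is large;
\item[(b)] the heavy words, with at most $e^{(\lambda_*+\ep)Y}$ choices;
\item[(c)] the tiles in ${\cal W}$ which are disjoint from them, with at most $e^{(\lambda+\ep)(L'-Y)}$ choices;
\item[(d)] at most $4\ep'L'$ remaining letters, with at most $e^{4\ep L'}$ choices.
\end{itemize}
Since $\lambda_*=\lambda/2+O(\ep)$, the typical points in question have $\mu$ measure at most $\exp[-\lambda Y/2+O(\ep)L]$. By (\ref{density}) and (\ref{L}), their $\nu_G$ measure is at most
$$
\exp\big[4\sigma\lambda L-\lambda Y/2+O(\ep)L\big].
$$
Summing over $Y$, we see that outside a set of $\nu_G$ measure $o(1)$, typical points admit only $Y\le(8\sigma+O(\ep))L$.

If $T^jz\in Z_G$ with $|j|\le L$, then $j$ is the centre of a heavy word in the itinerary. Any finite family of intervals has a disjoint subfamily covering at least half of its union. Hence these typical points visit $Z_G$ at no more than a fraction $8\sigma+O(\ep)$ of the $2L+1$ times $|j|\le L$.

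It remains to convert this frequency into a weight. Take
$$
f(z)=\max\{0,\;1-2e^{\lambda_+L}\,{\rm dist}(z,Z_G\cap S)\}.
$$
By $L$-stability, $f$ lies between the indicator functions of $Z_G\cap S$ and $Z_G$. For $|j|\le L$ the function $f\circ T^j$ is supported in $R$. An area-preserving $2\times2$ matrix has the same norm as its inverse, so the Lipschitz constant of $f\circ T^j$ is at most $2e^{2\lambda_+L}\le2K^{1/2-2\ep}$. At most $L$ applications of (\ref{transport}) give $\nu_G(f)=\nu_G(f\circ T^j)+o(1)$, uniformly in $j$ and $G$.

We average this equality over $j$ and then over $G$, and add the weight $O(\ep)$ of the complement of $S$. With (\ref{qe}), the result is
\begin{equation}
\bar\tau\,\langle\nu_G''(\M)\rangle\le8\sigma+O(\ep)+o(1).
\label{bad}
\end{equation}
The Lyapunov exponent has cancelled.

\section{The effect of summing over directions}

At each point, $\Phi_u$ sums over the directions of the chords through that point. This sum gains half a derivative. To see it, take $V$ supported in a fixed disc inside $\B$. A line meets the disc within at most one chord, so the chord integral of $V$ is its Radon transform ${\cal R}V(\vartheta,y)$.

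The Fourier slice theorem gives $\|{\cal R}V\|_{L^2}\le C\|V\|_{H^{-1/2}}$ and $\|\partial_y{\cal R}V\|_{L^2}\le C\|V\|_{H^{1/2}}$. The identity $\partial_\vartheta{\cal R}V=\partial_y{\cal R}[(x\cdot v)V]$ controls the other derivative. Interpolation then gives
$$
\|{\cal R}V\|_{H^{1/2-\ep/4}}\le C\|V\|_{H^{-\ep/4}} .
$$
A compactly supported plane measure obeying (\ref{frost}) has bounded Riesz energy of order $1+\ep/2$, and so has bounded norm in $H^{-1/2+\ep/4}$ \cite{Mattila}. On $S$, each of the maps $z\mapsto$ (line of $T^jz$), $j<M$, is locally bi-Lipschitz with bounded multiplicity. It therefore preserves (\ref{frost}) up to a constant.

Let ${\cal F}$ be the weakly compact family of positive measures on $S$ which obey (\ref{frost}). By duality, $\Phi_u[A_M\nu]$ is bounded in $H^{\ep/4}_{\rm loc}(\B)$ for $\nu\in{\cal F}$. By the compact Sobolev embedding, $\nu\mapsto\Phi_u[A_M\nu]$ is then continuous from ${\cal F}$ to $L^2_{\rm loc}(\B)$. Its image is compact, so $P$ tends to the identity uniformly on it.

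Next consider measures with $0\le\nu\le\mu/\bar\tau$. The difference $A_M\nu-\nu(\M)\mu$ has density at most $1/\bar\tau$ in modulus. Its integral against $f$ is at most $\mu(|f_M-\mu(f)|)/\bar\tau$ in modulus, so it tends weakly to zero as $M\to\infty$, uniformly in $\nu$. The first Radon estimate shows that $\Phi_u$ takes bounded densities to a bounded subset of $H^{1/2}_{\rm loc}$. Hence, by (\ref{berry}),
\begin{equation}
\sup_{0\le\nu\le\mu/\bar\tau}\Big\|\Phi_u[A_M\nu]-\bar\tau\nu(\M)\frac{J_0(|u|)}\A\Big\|_{L^1(\D)}=:e_M\to0\qquad(M\to\infty).
\label{eM}
\end{equation}

By (\ref{qe}), after omitting further groups of vanishing weight, $\nu_G$ tends weakly to $\mu/\bar\tau$ uniformly in $G$. Every weak limit of the measures $\nu_G'\le\nu_G$ then belongs to ${\cal F}$ and is at most $\mu/\bar\tau$. Continuity and (\ref{eM}) give, for each fixed $M$,
\begin{equation}
\Big\|P\Phi_u[A_M\nu_G']-\bar\tau\nu_G'(\M)\frac{J_0(|u|)}\A\Big\|_{L^1(\D)}\le e_M+o(1).
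\label{good}
\end{equation}

For the other part, spread $A_M\nu_G''$ along the chords and apply $P$. This gives a positive density in position and direction, of total mass $\nu_G''(\tau_M)$. Let $W_G(r,\vartheta)$ be this density normalized to one, or any probability density if the mass is zero. With $v_\vartheta=(\cos\vartheta,\sin\vartheta)$,
\begin{equation}
P\Phi_u[A_M\nu_G''](r)=\nu_G''(\tau_M)\int_0^{2\pi}W_G(r,\vartheta)\,e^{iu\cdot v_\vartheta}d\vartheta .
\label{rest}
\end{equation}
Put $\alpha_G=\min\{1,\bar\tau\nu_G''(\M)\}$. By (\ref{qe}), the coefficient $\bar\tau\nu'_G(\M)$ in (\ref{good}) equals $1-\alpha_G$ up to $o(1)$ in absolute mean. By (\ref{mean}), the coefficient in (\ref{rest}) equals $\alpha_G$ up to $C\mu(|\tau_M-\bar\tau|)+o(1)$, which is small for large $M$. We substitute both terms in (\ref{rep}) and take real parts.

The estimate can be made uniform for $|u|\le U$. Interior estimates for the Helmholtz equation bound $\psi_n^2+K^{-2}|\nabla\psi_n|^2$ by a constant times the mean of $\psi_n^2$ over a disc of radius $1/K$. Thus, for every group,
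$$
\int_\D\sup_{|u|\le U}\big(|\Gamma_G|+|\nabla_u\Gamma_G|\big)\,dr\le C_U .
$$
The two explicit terms obey a bound of the same kind. At a cost $\ep$ we may therefore restrict $u$ to a finite net. We then choose $M$ so that the errors which depend on it add up to less than $\ep$ on the net. The same bound shows that the omitted groups, for which we put $\alpha_G=0$, contribute $o(1)$.

The total error is now $O(\ep)+o(1)$, and (\ref{bad}) bounds $\langle\alpha_G\rangle$. Finally we let $\ep\to0$, $U\to\infty$ and $\D\uparrow\B$ sufficiently slowly with $K$. This proves our main result.

\medskip\noindent{\bf Theorem.} {\it Let the billiard be chaotic, let $0\le\sigma<1/8$, and let the groups satisfy (\ref{groups}). There are numbers $\alpha_G\in[0,1]$ and probability densities $W_G$ in position and direction such that
\begin{equation}
\Gamma_G(r,u)=(1-\alpha_G)\frac{J_0(|u|)}\A+\alpha_G\int_0^{2\pi}W_G(r,\vartheta)\cos(u\cdot v_\vartheta)\,d\vartheta+{\cal E}_G(r,u),
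\label{main}
\end{equation}
where, for every compact $\D\subset\B$ and every $U$,}
\begin{equation}
\limsup_{K\to\infty}\langle\alpha_G\rangle\le8\sigma,\qquad
\lim_{K\to\infty}\Big\langle\int_\D\sup_{|u|\le U}|{\cal E}_G(r,u)|\,dr\Big\rangle=0 .
\label{mainb}
\end{equation}

\medskip
Since $|J_0|\le1$, it follows that
\begin{equation}
\limsup_{K\to\infty}\Big\langle\int_\D\sup_{|u|\le U}\Big|\Gamma_G(r,u)-\frac{J_0(|u|)}\A\Big|\,dr\Big\rangle\le16\sigma .
\label{L1}
\end{equation}
If $|\A\Gamma_G-J_0|\le\eta/3$ for all $|u|\le U$, with $0<\eta\le1$, then the ratio in (\ref{def}) is within $\eta$ of $J_0$. Draw $G$ with probability proportional to $N_G$, and $r$ uniformly in $\B$. Markov's inequality, with $\D\uparrow\B$, gives
\begin{equation}
\limsup_{K\to\infty}\ {\rm Prob}\Big\{\sup_{k_G|d|\le U}\big|C_G(r,d)-J_0(k_G|d|)\big|>\eta\Big\}\le\frac{48\sigma}\eta .
\label{prob}
\end{equation}
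Here a vanishing denominator is counted as a failure.

Position averaging does not increase the $L^1$ bound in (\ref{L1}). Hence (\ref{prob}) also holds for the position-smoothed function of \cite{LiRouben}, in which numerator and denominator are integrated over a region $r+{\cal C}$. This region may have any shape and may shrink to $r$ at any speed.

\section{Conclusions}

Equations (\ref{main}) and (\ref{mainb}) express the energy-smoothed autocorrelation function as a Bessel term, a direction-dependent term and a vanishing error. They hold for windows whose time scale $\hbar/\Delta E$ is a power of $k$, although the proof follows the quantum motion for only a logarithmic number of bounces. This is possible because a group of $k^{1-\sigma}$ states can exceed the classical measure by a factor of only about $k^\sigma$. Frequent visits to thin bundles of chords would require a larger factor.

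For $\sigma=0$ the direction dependence disappears. Berry's law then holds in probability, with no average over position or direction, for every window width $k^{-o(1)}$. For $0<\sigma<1/8$ a uniform isotropic background of mean weight at least $1-8\sigma$ survives. In particular, the smoothed intensity $\Gamma_G(r,0)$ is at least $(1-\alpha_G)/\A-o(1)$ outside a vanishing fraction of points and windows.

The logarithmic results on closed manifolds \cite{Berard,Keeler,CG} hold for every window and every point, whereas ours concern most windows and most points. We have not shown that $\langle\alpha_G\rangle\to0$ for fixed $\sigma>0$, as the random wave model predicts, and we do not claim that the constant $8$ is optimal.

\begin{thebibliography}{99}
\bibitem{Berry} M. V. Berry, J. Phys. A {\bf 10}, 2083 (1977).
\bibitem{AS} R. Aurich and F. Steiner, Physica D {\bf 64}, 185 (1993).
\bibitem{LiRobnik} B. Li and M. Robnik, J. Phys. A {\bf 27}, 5509 (1994).
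\bibitem{SS} M. Srednicki and F. Stiernelof, J. Phys. A {\bf 29}, 5817 (1996).
\bibitem{BS} A. B\"acker and R. Schubert, J. Phys. A {\bf 35}, 539 (2002).
\bibitem{LiRouben} B. Li and D. C. Rouben, J. Phys. A {\bf 34}, 7381 (2001).
\bibitem{Bog} E. B. Bogomolny, Physica D {\bf 31}, 169 (1988).
\bibitem{HS} S. Hortikar and M. Srednicki, Phys. Rev. Lett. {\bf 80}, 1646 (1998).
\bibitem{TL} F. Toscano and C. H. Lewenkopf, Phys. Rev. E {\bf 65}, 036201 (2002).
\bibitem{SV} Yu. Safarov and D. Vassiliev, {\it The Asymptotic Distribution of Eigenvalues of Partial Differential Operators} (AMS, 1997).
\bibitem{CH} Y. Canzani and B. Hanin, Anal. PDE {\bf 8}, 1707 (2015).
\bibitem{Berard} P. B\'erard, Math. Z. {\bf 155}, 249 (1977).
\bibitem{Keeler} B. Keeler, {\it A logarithmic improvement in the two-point Weyl law for manifolds without conjugate points}, arXiv:1905.05136.
\bibitem{CG} Y. Canzani and J. Galkowski, {\it Weyl remainders: an application of geodesic beams}, arXiv:2010.03969.
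\bibitem{GL} P. G\'erard and \'E. Leichtnam, Duke Math. J. {\bf 71}, 559 (1993).
\bibitem{ZZ} S. Zelditch and M. Zworski, Commun. Math. Phys. {\bf 175}, 673 (1996).
\bibitem{Han} X. Han, Nonlinearity {\bf 28}, 3263 (2015).
\bibitem{HR} H. Hezari and G. Rivi\`ere, Adv. Math. {\bf 290}, 938 (2016).
\bibitem{KS} A. Katok and J.-M. Strelcyn, with F. Ledrappier and F. Przytycki, {\it Invariant Manifolds, Entropy and Billiards; Smooth Maps with Singularities}, Lecture Notes in Mathematics 1222 (Springer, 1986).
\bibitem{CM} N. Chernov and R. Markarian, {\it Chaotic Billiards} (AMS, 2006).
\bibitem{Sinai} Ya. G. Sinai, Russ. Math. Surv. {\bf 25}, 137 (1970).
\bibitem{Bun} L. A. Bunimovich, Commun. Math. Phys. {\bf 65}, 295 (1979).
\bibitem{Woj} M. Wojtkowski, Commun. Math. Phys. {\bf 105}, 391 (1986).
\bibitem{Szasz} D. Sz\'asz, Commun. Math. Phys. {\bf 145}, 595 (1992).
\bibitem{Mark} R. Markarian, Nonlinearity {\bf 6}, 819 (1993).
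\bibitem{LL} F. Ledrappier and E. Lindenstrauss, Int. Math. Res. Not. {\bf 2003}, 511 (2003).
\bibitem{Anan} N. Anantharaman, Ann. Math. {\bf 168}, 435 (2008).
\bibitem{OW} D. Ornstein and B. Weiss, Israel J. Math. {\bf 44}, 53 (1983).
\bibitem{BFS} A. B\"acker, S. F\"urstberger and R. Schubert, Phys. Rev. E {\bf 70}, 036204 (2004).
\bibitem{HZ} A. Hassell and S. Zelditch, Commun. Math. Phys. {\bf 248}, 119 (2004).
\bibitem{Zworski} M. Zworski, {\it Semiclassical Analysis} (AMS, 2012).
\bibitem{Mattila} P. Mattila, {\it Fourier Analysis and Hausdorff Dimension} (Cambridge University Press, 2015).
\end{thebibliography}

\end{document}
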